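# Local modal logics of continuous t-norms: exact complexity, decidability and standard completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidal proved that local modal product logic, with crisp or valued accessibility, is decidable and standard complete. We show that it is coNEXPTIME-complete, already for validity. The same holds for Łukasiewicz logic, for every finite ordinal sum of the three basic t-norms other than the minimum, and for the logic of all continuous t-norms. Models need not be witnessed, and the Baaz Δ may be added. We also give a computable continuous t-norm whose crisp local consequence is undecidable. Finally, we show that standard completeness holds only for the Łukasiewicz, Gödel and product t-norms.

## 1. Introduction

### 1.1 Setting

Let $*$ be a continuous t-norm with residuum $\to$. Its *components* are the maximal open intervals of non-idempotent elements. The minimum (Gödel) t-norm has none. The Łukasiewicz and product t-norms have the single component $(0,1)$.

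Formulas are built from variables and $\bot$ by $\&,\to,\wedge,\vee,\Box,\Diamond$. We use the usual abbreviations $\neg\varphi$, $\varphi\leftrightarrow\psi$ and $\varphi^k=\varphi\&\cdots\&\varphi$. Where stated, we allow $\Delta$, with $\Delta1=1$ and $\Delta t=0$ for $t<1$.

A *valued model* is a triple $(W,R,e)$ with $R:W^2\to[0,1]$ and a $[0,1]$-valuation $e$ at each world. It is *crisp* if $R$ takes values in $\{0,1\}$. Connectives are evaluated at each world, with $\&$ read as $*$, and
$$e(w,\Box\psi)=\inf_v\,\bigl(R(w,v)\to e(v,\psi)\bigr),\qquad e(w,\Diamond\psi)=\sup_v\,\bigl(R(w,v)*e(v,\psi)\bigr).$$
We do not assume that models are *witnessed*, that is, that these extrema are attained.

For finite $\Gamma$, a *countermodel* to $\Gamma\models\varphi$ is a model with a world at which all of $\Gamma$ has value $1$ and $\varphi$ does not. *Local consequence* holds if there is no countermodel. *Validity* is the case $\Gamma=\emptyset$.

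The *chain semantics* of $*$ allows, in place of $[0,1]_*$, any linearly ordered algebra in the variety it generates. Models must then be *safe*: all required infima and suprema exist. *Standard completeness* means that the chain semantics and $[0,1]_*$ give the same local consequence.

### 1.2 Previous results

* **Product.** Cerami, Esteva and Bou [2, 3] proved that valued validity is decidable. Vidal [17] proved decidability of local consequence and standard completeness, both crisp and valued. She states no complexity bound. A coNEXPTIME upper bound can be extracted from her reduction by guessing one disjunct of her formula, so we do not count that special case as new.
* **Łukasiewicz.** The logic is decidable [9]. Validity is in coNEXPTIME in both the valued [11] and the crisp case [4]. Optimality is left open in [4]. The bound is still quoted as the best known in October 2026 [7].
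* **Gödel.** Validity is PSPACE-complete [1].
* **Other continuous t-norms.** Hájek [9] reduces reasoning over *witnessed* models to propositional logic.

I know of no earlier lower bound beyond PSPACE for these logics. Nor do I know an earlier decidability result for unrestricted models over other continuous t-norms.

### 1.3 New results

**Theorem A.** Fix crisp or valued semantics, with or without $\Delta$.

1. Local consequence is in coNEXPTIME for every continuous t-norm with finitely many components, and also for the class of all continuous t-norms.
2. Validity is coNEXPTIME-hard for every class of continuous t-norms that contains a t-norm other than the minimum. This remains true over finite models.

In particular, all four modal product logics of [17] (crisp or valued, standard or chain semantics) are **coNEXPTIME-complete**, for validity and for local consequence. So are the crisp and valued modal Łukasiewicz logics. We also show that concept satisfiability in Łukasiewicz fuzzy $\mathcal{ALC}$ without a TBox is NEXPTIME-hard, matching the upper bound of [11].

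**Theorem B.** Crisp and valued local consequence are decidable whenever $*$ and any additional connectives are given by parameter-free first-order definitions in the ordered field of reals. This covers product logic expanded simultaneously by $\Delta$, the negation $1-t$, the Łukasiewicz connectives and all rational constants.

**Theorem C.** There is a computable continuous t-norm whose crisp local consequence, without $\Delta$, is undecidable.

Thus the finiteness hypothesis in Theorem A(1) cannot be dropped.

**Theorem D.** In the language without $\Delta$, with either crisp or valued semantics, a continuous t-norm is standard complete if and only if it is isomorphic to the Łukasiewicz, Gödel or product t-norm. In every other case the two semantics already have different valid formulas.

The "if" part of Theorem D is known [8, 9, 17]. We include a short uniform proof, so nothing below depends on the proofs in [17].

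Kozhemiachenko and Sedlár [10] state PSPACE upper bounds for probabilistic extensions of modal Łukasiewicz logic over finitely branching frames. By Theorem A(2), such a bound would imply PSPACE = NEXPTIME for any logic into which crisp modal Łukasiewicz logic over these frames embeds in polynomial time. We do not use their results.

## 2. Continuous t-norms

We use the Mostert–Shields theorem [13; 8, §2.1] in the following form. The idempotents of $*$ form a closed set. Each component $(a,b)$ carries an increasing homeomorphism $\tau$ from $[a,b]$ onto $[-1,0]$ (*type* Ł) or onto $[-\infty,0]$ (*type* Π). For $x,y\in[a,b]$,
$$\tau(x*y)=\max(\tau a,\ \tau x+\tau y),\qquad \tau(x\to y)=\tau y-\tau x\quad\text{if }x>y .$$
If $x,y$ do not lie in the closure of a common component, then $x*y=\min(x,y)$, and $x\to y=y$ when $x>y$. Always $x\to y=1$ exactly when $x\le y$. Conversely, every family of disjoint open subintervals of $[0,1]$ with such maps $\tau$ defines a continuous t-norm.

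Call $t$ *low* if $t\in[a,b)$ for a component $(a,b)$ of type Ł and $\tau t<-1/2$.

**Lemma 1.** The value $t\to t^2$ is never low. It is $1$ if $t$ is idempotent. Otherwise it lies in the component of $t$, and it equals $t$ if that component has type Π.

*Proof.* In type Π we have $\tau(t\to t^2)=\tau t$. In type Ł we have $\tau(t\to t^2)=\max(-1-\tau t,\tau t)\in[-1/2,0)$. ∎

## 3. Realizable vectors are first-order definable

Fix an instance $\Gamma,\varphi$ of length $n$ and modal depth $d\le n$. Let $\Sigma_k$ be the set of its subformulas of modal depth at most $k$. A formula is *modal* if it begins with $\Box$ or $\Diamond$. Put $D=\{0,1\}$ for crisp semantics and $D=[0,1]$ for valued semantics.

Let $T_k\subseteq[0,1]^{\Sigma_k}$ be the set of vectors $(e(w,\psi))_{\psi\in\Sigma_k}$ realized at some world of some model. Call a vector $x\in[0,1]^{\Sigma_k}$ *coherent* if it respects the non-modal connectives and constants.

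For $k\ge1$, $r\in D$ and $y\in[0,1]^{\Sigma_{k-1}}$, put
$$\operatorname{val}_{\Box\psi}(r,y)=r\to y_\psi,\qquad \operatorname{val}_{\Diamond\psi}(r,y)=r*y_\psi .$$
Call $(r,y)$ *admissible for* $x$ if
$$x_{\Box\psi}\le \operatorname{val}_{\Box\psi}(r,y)\quad\text{and}\quad \operatorname{val}_{\Diamond\chi}(r,y)\le x_{\Diamond\chi}\qquad\text{for all }\Box\psi,\Diamond\chi\in\Sigma_k .$$
For modal $\mu\in\Sigma_k$ let
$$X_\mu(x)=\{\operatorname{val}_\mu(r,y): r\in D,\ y\in T_{k-1},\ (r,y)\text{ admissible for }x\}.$$
Pairs with $r=0$ are always admissible. Hence $1\in X_{\Box\psi}(x)\subseteq[x_{\Box\psi},1]$ and $0\in X_{\Diamond\psi}(x)\subseteq[0,x_{\Diamond\psi}]$.

**Lemma 2.** A vector $x$ belongs to $T_k$ if and only if it is coherent and $x_\mu$ lies in the closure of $X_\mu(x)$ for every modal $\mu\in\Sigma_k$.

*Proof.* For $k=0$ there are no modal formulas, and the claim is clear. Let $k\ge1$.

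Suppose $x$ is realized at $w$. Each world $v$ gives an admissible pair, consisting of $R(w,v)$ and the vector realized at $v$. The value $x_\mu$ is the infimum or supremum of $\operatorname{val}_\mu$ over these pairs.

Conversely, for each admissible $(r,y)$ with $y\in T_{k-1}$, take a model with a world realizing $y$. Form the disjoint union of these models. Add a root with an edge of weight $r$ to each chosen world, and give all other new edges weight $0$. Values at the old worlds do not change.

Give each variable $p\in\Sigma_k$ the value $x_p$ at the root. By admissibility and the closure condition, each modal $\mu$ has value $x_\mu$ there. Coherence gives the remaining values. ∎

View $[0,1]_*$ as a relational structure with $<$, predicates for $0$ and $1$, and the graphs of the connectives. Define first-order formulas $\theta_k(x)$ recursively. Let $S_k(x,r,y)$ say that $r\in D$, that $\theta_{k-1}(y)$ holds, and that $(r,y)$ is admissible for $x$. Let $\theta_k(x)$ be the conjunction of coherence and the formulas
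$$\begin{aligned}
&\forall t\,\bigl(t>x_\mu\Rightarrow\exists r\,\exists y\,(S_k(x,r,y)\text{ and }\operatorname{val}_\mu(r,y)<t)\bigr)&&(\mu=\Box\psi\in\Sigma_k),\\
&\forall t\,\bigl(t<x_\mu\Rightarrow\exists r\,\exists y\,(S_k(x,r,y)\text{ and }\operatorname{val}_\mu(r,y)>t)\bigr)&&(\mu=\Diamond\psi\in\Sigma_k).
\end{aligned}$$
By Lemma 2, $\theta_k$ defines $T_k$. Its quantifier rank is at most $k(n+3)$. A countermodel exists if and only if
$$\exists x\,\bigl(\theta_d(x),\ \ x_\gamma=1\text{ for all }\gamma\in\Gamma,\ \ x_\varphi<1\bigr).\tag{1}$$

**Proof of Theorem B.** The argument above allows arbitrary additional truth-functional connectives. The residuum is definable from $*$. So (1) translates effectively into a sentence about the ordered field of reals, whose theory is decidable [16]. ∎

## 4. The upper bound

### 4.1 Heights

We partition $[0,1]$ into *cells*. The *open cells* are the components and, optionally, some disjoint open intervals of idempotents. Each interval of the latter kind is given an increasing homeomorphism $\tau$ onto $(-1,0)$. Every remaining point is a *singleton cell*.

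The *coordinate* of a point in an open cell is its $\tau$-value. The coordinate of a singleton cell is $0$. A point has *height* $\max(|p|,q)$ if its coordinate is $p/q$ in lowest terms, and infinite height if its coordinate is irrational. Let $A_H$ be the set of points of height at most $H$. For $H\ge1$ it contains all singleton cells and finitely many points of each open cell.

The next lemma adapts the method of Ferrante and Rackoff [5]. Its bound does not depend on the t-norm.

**Lemma 3.** Let $X\subseteq[0,1]$ be defined in $[0,1]_*$, with $\Delta$ allowed, by a formula of quantifier rank at most $Q$ with at most $s$ parameters from $A_H$. Put $K=8^{2^Q}H^s$.

(a) Every interval disjoint from $A_K$ is contained in $X$ or disjoint from $X$.

(b) If $X\neq\emptyset$, then $X$ has a point of height at most $3K^3$.

*Proof.* The *weight* of an integer affine form is the sum of the absolute values of its coefficients, including the constant term. Put $L_j=8^{2^j}/2$, so that $L_0=4$ and $L_{j+1}=2L_j^2$.

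We claim that, once a cell is fixed for each free variable, a formula of rank at most $j$ is equivalent to a Boolean combination of conditions $f>0$ and $f=0$. Here the $f$ are integer affine forms in the coordinates, of weight at most $L_j$.

For atomic formulas this follows from Section 2, and Boolean operations preserve the claim. For an existential quantifier, first fix the cell of the quantified variable. Add the conditions describing its coordinate range, pass to disjunctive normal form, and apply Fourier–Motzkin elimination. Each new form is $uf+vg$ with $|u|,|v|\le L_j$, so it has weight at most $2L_j^2$.

Now take the disjunction over all cells. There are only finitely many forms of weight at most $L_{j+1}$ in the remaining variables. So this disjunction is equivalent to a finite one, even if there are infinitely many cells. The claim follows.

Substitute the parameters. Every resulting non-constant form has its zero at a rational of height at most $L_QH^s\le K$. An interval disjoint from $A_K$ lies in one open cell and contains none of these zeros. This proves (a).

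For (b), suppose $X$ misses $A_K$. By (a), $X$ contains a maximal subinterval of an open cell that is disjoint from $A_K$. In coordinates, its right endpoint is a rational $t$ of height at most $K$, possibly $0$. Distinct rationals of height at most $K$ differ by at least $K^{-2}$. So the interval contains $t-1/(2K^2)$, which has height at most $3K^3$. ∎

Let $a\in A_K$, and suppose that the points immediately to the right of $a$ lie in one open cell $C$. Let $t$ be the limit of their coordinates at $a$. Define $a^+\in C$ to have coordinate $t+1/(2K^2)$, or $-K-1$ if $t=-\infty$. If there is no such cell, $a^+$ is undefined. Define $a^-$ in the same way on the left, with coordinate $t-1/(2K^2)$.

When defined, $a^\pm$ have height at most $3K^3$. The intervals $(a,a^+]$ and $[a^-,a)$ are disjoint from $A_K$.

For our instance put
$$Q=(n+1)(n+3),\qquad F(H)=8^{2^Q}H^{2n+1},\qquad G(H)=3F(H)^3 .$$
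With superscripts denoting iteration, let $H_d=G^{n}(1)$ and $H_{k-1}=G^{n+2}(H_k)$. Since
$$\log_2G(H)\le(6n+3)\log_2H+9\cdot2^Q+2$$
and there are $O(n^2)$ iterations, all these numbers have $2^{n^{O(1)}}$ bits. Every definition to which we apply Lemma 3 below has rank at most $Q$ and at most $2n+1$ parameters.

### 4.2 Certificates

Call an open interval *sliding* if some automorphism of $[0,1]_*$ fixes every point outside it and no point inside it.

A *certificate* is a tree with its root at level $d$ and its leaves at level $0$, labelled as follows.

* A node at level $k$ carries a coherent vector $x\in(A_{H_k})^{\Sigma_k}$.
* At the root, $x_\gamma=1$ for $\gamma\in\Gamma$, and $x_\varphi<1$.
* A node with label $x$ at level $k\ge1$ has one child for each modal $\mu\in\Sigma_k$. The edge to it carries some $r\in D\cap A_{H_{k-1}}$. If $y$ is the child's label, then $(r,y)$ is admissible for $x$.

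In addition, with $a=x_\mu$ and $v=\operatorname{val}_\mu(r,y)$, each edge must satisfy one of the following.

* **(C1)** $v=a$.
* **(C2)** $a<v\le a^+$ or $a^-\le v<a$, where $a^\pm$ are computed with $K=F(H_k)$.
* **(C3)** $v$ lies in a sliding interval that has $a$ as an endpoint and contains no entry of $x$.

The shape of the tree depends only on the instance, and it has exponentially many nodes. Let $M$ be $3$ plus twice the total number of entries in all node and edge labels.

**Lemma 4.** If $[0,1]_*$ has a certificate, then it has a countermodel.

*Proof.* We show by induction on $k$ that every label $x$ at level $k$ lies in $T_k$. For each edge below $x$, the induction hypothesis gives $v\in X_\mu(x)$. By Lemma 2 it suffices to show that $a$ is in the closure of $X_\mu(x)$.

Under (C1) this is trivial. Under (C2), Lemma 3(a) shows that $X_\mu(x)$ contains all of $(a,a^+]$ or all of $[a^-,a)$.

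Under (C3), the automorphism $h$ fixes every entry of $x$, so it preserves the definable set $X_\mu(x)$. The orbit $(h^j(v))_{j\in\mathbb Z}$ is monotone, and its two limits are fixed by $h$. They are therefore the endpoints of the sliding interval, one of which is $a$. ∎

**Lemma 5.** If $[0,1]_*$ has a countermodel, then there is a labelled tree as above in which every edge satisfies (C1), (C2), or the following condition or its mirror image:

* **(E)** Singleton cells accumulate at $a$ from the right. Moreover, there are singleton cells $f_1<\dots<f_M$ with $a<v\le f_1$ such that $(a,f_M]$ contains no entry of $x$.

*Proof.* We work from the root down, keeping the labels at level $k$ in $T_k$.

The set of vectors satisfying the condition in (1) is nonempty. Choose the entries of one such vector successively, applying Lemma 3(b) to the set of possible next entries. This gives a root label with heights at most $H_d$.

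Suppose $x\in T_k$ has been chosen. Let $\mu=\Box\psi$ and $a=x_\mu$; the case of $\Diamond$ is symmetric. Choose $b$ as follows.

* If $a=1$, let $b=1$.
* If $a^+$ is defined, let $b=a^+$.
* Otherwise singleton cells accumulate at $a$ from the right. Choose singleton cells $a<f_1<\dots<f_M$ with no entry of $x$ in $(a,f_M]$, and let $b=f_1$.

In each case $b$ has height at most $G(H_k)$. By Lemma 2, $X_\mu(x)$ meets $[a,b]$. So there are pairs $(r,y)$ satisfying $S_k(x,r,y)$ and $\operatorname{val}_\mu(r,y)\le b$. At most $n+1$ applications of Lemma 3(b) give such a pair with heights at most $G^{n+2}(H_k)=H_{k-1}$. Use it to label the edge and the child. ∎

### 4.3 Finitely many components

If $*$ has finitely many components, choose a partition with finitely many cells. Then (E) cannot occur. By Lemmas 4 and 5, a countermodel exists exactly when there is a certificate using only (C1) and (C2).

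Represent each value by its cell and its rational coordinate. Such a certificate has exponential size and can be checked by rational arithmetic in exponential time. So the existence of a countermodel is in NEXPTIME.

### 4.4 All continuous t-norms

Here the open cells are just the components.

A *sketch* is a finite list $0=e_0<\dots<e_m=1$ in which each interval $(e_i,e_{i+1})$ is marked Ł, Π or *blank*. Only the sequence of marks matters. The *values* of the sketch are the $e_i$ and the points of the non-blank intervals, given by their coordinates. We treat the $e_i$ as idempotents and the non-blank intervals as components. By Section 2, the values are closed under the connectives, and the results do not depend on how the blanks are filled.

A *sketch certificate* is a sketch together with a certificate labelled by its values, with two changes. The points $a^\pm$ are defined using non-blank intervals only. Condition (C3) is replaced by:

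* **(C3′)** For some $i<j$, the intervals $(e_i,e_{i+1})$ and $(e_{j-1},e_j)$ are blank, $a\in\{e_i,e_j\}$, and $(e_i,e_j)$ contains $v$ but no entry of $x$.

A sketch certificate with fewer than $M$ points $e_i$ can be guessed and checked in exponential time. The next lemma therefore completes the proof of Theorem A(1).

**Lemma 6.** Some continuous t-norm has a countermodel if and only if there is a sketch certificate with fewer than $M$ points $e_i$.

*Proof.* (⇒) Take the tree from Lemma 5. Let the $e_i$ be $0$, $1$, the idempotent label entries, and the endpoints of the components containing the other label entries. There are fewer than $M$ of them. Mark $(e_i,e_{i+1})$ with its type if it is a component, and as blank otherwise.

All label entries, and hence all the values $v$, are values of this sketch. Condition (C1) is unaffected. So is (C2), because the component used there contains $v$.

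Consider an edge satisfying (E); the mirror image is symmetric. Then $a=e_i$ for some $i$, and $(e_i,e_{i+1})$ is blank. Some $f_l$ is not one of the listed points, so it lies in a blank interval $(e_{j-1},e_j)$. We have $e_i<v\le f_l<e_j$. No entry of $x$ lies in $(a,f_l]$, and none lies in a blank interval. So (C3′) holds.

(⇐) We fill the blanks using a shuffle construction, as in the theory of linear orders [12]. By a *Cantor set* in a closed interval we mean a closed, nowhere dense subset that has no isolated points and contains both endpoints. Colour its gaps by the nonempty finite words over {Ł, Π}, so that every colour occurs between any two gaps. Divide each gap into adjacent components whose types spell its colour. Call the resulting t-norm on the interval a *shuffle*.

Any two shuffles are isomorphic. Indeed, their gaps form countable dense orders without endpoints in which all colours are dense. A back-and-forth argument gives a colour-preserving isomorphism between these orders. Match corresponding components by their coordinates. This gives an order isomorphism between dense subsets of the two intervals. It extends to the whole intervals and preserves the t-norm.

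Place copies of a shuffle side by side in order type $\mathbb Z$, and add two endpoints. The result is again a shuffle, and the shift is an automorphism of it with no interior fixed point. So every shuffle has such an automorphism.

Now fill every blank of the sketch with a shuffle. In (C3′), the interval $[e_i,e_j]$ consists of finitely many shuffles separated by finite, possibly empty, words. It begins and ends with a shuffle, so it is itself a shuffle. Extend its automorphism by the identity outside $[e_i,e_j]$. Since $e_i$ and $e_j$ are idempotent, this is an automorphism of the whole algebra. Thus $(e_i,e_j)$ is sliding, (C3) holds, and Lemma 4 applies. ∎

## 5. The lower bound

We lay out a computation of length $2^n$ along the leaves of a binary tree of depth $n$. This uses the midpoint recursion of Savitch [14], in the spirit of the Fischer–Rabin lower bound for real addition [6]. Stacks are coded in base 4, as in [15]. Values are passed to successors by comparing $p$, $\Box p$ and $\Diamond p$, a device used in [18].

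The main difficulty is that a countermodel to validity satisfies our constraints only approximately. An extra register, multiplied by 8 at each step, will force the error to be doubly exponentially small.

### 5.1 The reduction

A *two-stack machine* has states $1,\dots,m$, two stacks over the alphabet $\{1,3\}$, and a nonempty set of instructions $(i,o_1,o_2,j)$. An instruction leads from state $i$ to state $j$ and applies $o_1,o_2$ to the two stacks. Each operation is *skip*, *push* $\kappa$ or *pop* $\kappa$. The last requires $\kappa$ to be on top of the stack.

Given a machine and $n\ge3$ in unary, put $T=2^n$. Say that the machine *accepts* if it has a run of exactly $T$ steps from state $1$ with empty stacks to state $m$. This problem is NEXPTIME-hard: two stacks simulate a nondeterministic Turing machine with constant overhead, initial instructions can write the input, and the final state can idle.

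Code stacks, read from the top, by $[\text{empty}]=0$ and $[\kappa\sigma]=(\kappa+[\sigma])/4$. All codes lie in $[0,1)$.

Put $N=m+16$. Consider unknowns $\lambda$, $\alpha=(z,x,y,s)$ and $\alpha'=(z',x',y',s')$. To each instruction $I=(i,o_1,o_2,j)$ we associate a system $E_I$. It contains
$$z=i\lambda,\quad z'=j\lambda,\quad s'=8s,\quad x'\le\lambda,\quad y'\le\lambda,\quad s'\le\lambda .$$
According to $o_1$, it also contains
$$x'=x\ \ (\text{skip}),\qquad 4x'=x+\kappa\lambda\ \ (\text{push }\kappa),\qquad 4x=x'+\kappa\lambda\ \ (\text{pop }\kappa),$$
and it contains the corresponding equation in $y,y'$ for $o_2$. Regard each equation as two inequalities $f\le g$. Define the *defect*
$$\operatorname{def}(\lambda,\alpha,\alpha')=\min_I\ \max_{(f\le g)\in E_I}\bigl(\min(N,f)-\min(N,g)\bigr).$$
The coefficients of each inequality sum to at most $N$. So the defect is $N$-Lipschitz for the maximum norm.

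Take a propositional variable $u$ and 4-tuples of variables $\mathbf a_k,\mathbf b_k$ ($0\le k\le n$) and $\mathbf c_k$ ($1\le k\le n$). For a form $f$, let $\hat f$ be the formula obtained by replacing $\lambda,\alpha,\alpha'$ with $u,\mathbf a_0,\mathbf b_0$, sums with $\&$, and multiples with powers. An equivalence of tuples means the $\wedge$-conjunction of the equivalences of their entries. Let $V_k$ consist of $u$ and the entries of $\mathbf a_k,\mathbf b_k,\mathbf c_k$. Define
$$\Theta_0=\bigvee_I\ \bigwedge_{(f\le g)\in E_I}(\hat g\to\hat f),$$
$$\begin{aligned}\Theta_k={}&\bigwedge_{p\in V_k}\bigl((p\to\Box p)\wedge(\Diamond p\to p)\bigr)\\
&\wedge\ \Diamond\bigl((\mathbf a_{k-1}\leftrightarrow\mathbf a_k)\wedge(\mathbf b_{k-1}\leftrightarrow\mathbf c_k)\bigr)\\
&\wedge\ \Diamond\bigl((\mathbf a_{k-1}\leftrightarrow\mathbf c_k)\wedge(\mathbf b_{k-1}\leftrightarrow\mathbf b_k)\bigr)\ \wedge\ \Box\Theta_{k-1}.\end{aligned}$$
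Write $\mathbf a_n=(\mathsf z,\mathsf x,\mathsf y,\mathsf s)$, and let $\mathsf z'$ be the first entry of $\mathbf b_n$. Put
$$\Theta=\Theta_n\wedge\mathsf x\wedge\mathsf y\wedge(\mathsf z\leftrightarrow u)\wedge(\mathsf z'\leftrightarrow u^m).$$
Finally, let $\ell=n+N+3$. Take fresh variables $\delta_0,\dots,\delta_{\ell-1}$, let $\delta_\ell$ be $\mathsf s$, and put
$$\Phi=(\Theta\to\delta_0)\ \vee\ \bigvee_{j<\ell}(\delta_j^2\to\delta_{j+1})\ \vee\ (\delta_\ell\to u)\ \vee\ (u^N\to u^{N+1}).$$

The formula $\Phi$ is computable in polynomial time. This remains true if $\wedge,\vee$ are abbreviations, as in [17]. In that case write $\Theta_k$ as $\chi\,\&\,(\chi\to\Box\Theta_{k-1})$, where $\chi$ collects the other conjuncts, and bracket all other long conjunctions and disjunctions in a balanced way.

Theorem A(2) follows from the next two propositions.

### 5.2 From runs to countermodels

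**Proposition 7.** If the machine accepts, then $\Phi$ has a finite crisp countermodel over every continuous t-norm other than the minimum.

*Proof.* Fix a component. Put $\gamma(0)=1$ and $\gamma(t)=\tau^{-1}(-t/(N+2))$ for $0<t\le N+1$. Then $\gamma$ is strictly decreasing, and $\gamma(t)*\gamma(t')=\gamma(t+t')$ whenever $t+t'\le N+1$.

For an accepting run, let $\alpha_t$ consist of the state at time $t$, the two stack codes, and $8^{t-T}$. Each triple $(1,\alpha_t,\alpha_{t+1})$ satisfies some $E_I$, and all forms involved have values at most $N$.

The worlds are the dyadic intervals $[p,p+2^k]\subseteq[0,T]$, where $0\le k\le n$ and $2^k$ divides $p$. For $k\ge1$, the successors of such an interval are its two halves. Give $u$ the value $\gamma(1)$ everywhere. At $[p,p+2^k]$ and at all its descendants, put
$$\mathbf a_k=\gamma(\alpha_p),\qquad \mathbf b_k=\gamma(\alpha_{p+2^k}),\qquad \mathbf c_k=\gamma(\alpha_{p+2^{k-1}})\quad(\text{the last for }k\ge1).$$
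By induction, $\Theta_k$ has value $1$ at every interval of length $2^k$. So $\Theta$ has value $1$ at the root.

At the root, give $\delta_j$ the value $\gamma(3^{j-\ell}8^{-T})$. For $j=\ell$ this agrees with the value of $\mathsf s$. In each disjunct of $\Phi$, the antecedent now has a strictly larger value than the consequent. So $\Phi$ has value less than $1$. ∎

### 5.3 From countermodels to runs

**Proposition 8.** If $\Phi$ has a valued countermodel over some continuous t-norm, then the machine accepts.

*Proof.* Let $e(w_0,\Phi)<1$. At $w_0$, the antecedent of each disjunct of $\Phi$ has a strictly larger value than its consequent.

**Step 1: an additive scale.** Let $u_0=e(w_0,u)$. Since $u_0^N>u_0^{N+1}$, the point $u_0$ lies in a component $(a,b)$, and $N\tau(u_0)>\tau(a)$. Define $\rho:[0,1]\to[0,N]$ by
$$\rho(t)=N\ \ (t\le a),\qquad \rho(t)=\min\Bigl(N,\frac{\tau t}{\tau u_0}\Bigr)\ \ (a\le t\le b),\qquad \rho(t)=0\ \ (t\ge b).$$
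This map is continuous and non-increasing. It satisfies $\rho(u_0)=1$ and $\rho(t*t')=\min(N,\rho t+\rho t')$.

Write $|\psi|_w=\rho(e(w,\psi))$ and $r_{wv}=\rho(R(w,v))$. Under $|\cdot|_w$, the connective $\wedge$ becomes maximum, $\vee$ becomes minimum, and $\&$ becomes addition truncated at $N$. From $t*(t\to t')\le t'$ and the modal clauses we obtain
$$|\chi|_w\le|\psi|_w+|\psi\to\chi|_w,\qquad |\psi|_v\le|\Box\psi|_w+r_{wv},\qquad |\Diamond\psi|_w\le r_{wv}+|\psi|_v.\tag{2}$$
Continuity of $\rho$ gives
$$|\Diamond\psi|_w<\varepsilon\ \Longrightarrow\ \text{there is }v\text{ with }r_{wv}<\varepsilon\text{ and }|\psi|_v<\varepsilon.\tag{3}$$

**Step 2: an approximate run.** Let $C_0=1$ and $C_k=2C_{k-1}+3N$. Then $C_k\le2^{k+2}N$.

*Claim.* If $|\Theta_k|_w<\varepsilon$, then there are $\alpha_0,\dots,\alpha_{2^k}\in[0,N]^4$ with $\alpha_0=|\mathbf a_k|_w$, $\alpha_{2^k}=|\mathbf b_k|_w$ and
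$$\operatorname{def}(|u|_w,\alpha_t,\alpha_{t+1})\le C_k\varepsilon\qquad(t<2^k).$$

For $k=0$ this follows from the first inequality in (2).

Let $k\ge1$. Apply (3) to the two displayed $\Diamond$-conjuncts of $\Theta_k$ to obtain worlds $v_1,v_2$. For $v\in\{v_1,v_2\}$, (2) gives
$$|\Theta_{k-1}|_v<2\varepsilon,\qquad \bigl||p|_v-|p|_w\bigr|<2\varepsilon\quad(p\in V_k).$$
The induction hypothesis at $v_1$ and $v_2$ gives two sequences with defects at most $2C_{k-1}\varepsilon$. The endpoints of the first are within $3\varepsilon$ of $|\mathbf a_k|_w$ and $|\mathbf c_k|_w$. Those of the second are within $3\varepsilon$ of $|\mathbf c_k|_w$ and $|\mathbf b_k|_w$.

Replace the endpoints by these vectors, and replace $|u|_{v_i}$ by $|u|_w$. Each defect grows by at most $3N\varepsilon$. Concatenating the two sequences proves the claim.

From now on we omit the subscript $w_0$. For any $\varepsilon>|\Theta|$, put $\eta=2^{n+2}N\varepsilon$. We obtain vectors $\alpha_t=(z_t,x_t,y_t,s_t)$ for $0\le t\le T$, and instructions $I_t$ for $t<T$, such that
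$$\min(N,f)\le\min(N,g)+\eta\quad\text{at }(1,\alpha_t,\alpha_{t+1}),\text{ for all }(f\le g)\in E_{I_t}.\tag{4}$$
Here $s_0=|\delta_\ell|$. The other conjuncts of $\Theta$ give
$$x_0,\ y_0,\ |z_0-1|,\ |z_T-m|\ \le\ \eta.\tag{5}$$

**Step 3: we can choose $\varepsilon$ so that $\eta\le2\cdot7^{-T}$.** If $|\Theta|=0$, this is immediate. Otherwise take $\varepsilon=2|\Theta|$. The strict inequalities at $w_0$ give
$$|\Theta|\le|\delta_0|,\qquad \min(N,2|\delta_j|)\le|\delta_{j+1}|,\qquad |\delta_\ell|\le|u|=1.$$
Since $N>1$, downward induction gives $2|\delta_j|\le|\delta_{j+1}|\le 1$ for all $j<\ell$. Hence
$$\eta=2^{n+3}N|\Theta|\le2^\ell|\Theta|\le s_0\le1.$$
By (4), $s_t\le1+\eta\le2$ for all $t$. Thus $8s_t\le N$, and (4) gives $s_{t+1}\ge8s_t-\eta$. By induction $s_t\ge7^t\eta$. Therefore $7^T\eta\le2$.

**Step 4: decoding.** Since $T\ge8$, we now have $5^T\eta<1/2$. By (4) and (5), $x_t,y_t\le1+\eta<3/2$ for all $t$. So no form in a state or stack constraint is truncated.

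States are integers and $\eta<1/2$. Hence $I_0$ starts in state $1$, consecutive instructions have matching states, and $I_{T-1}$ ends in state $m$.

We show by induction on $t$ that the operations of $I_0,\dots,I_{t-1}$ can be executed on the first stack, and that the resulting stack $\sigma_t$ satisfies $|x_t-[\sigma_t]|\le5^t\eta$. For $t=0$ this is (5). For skip and push, the step is immediate from (4). For pop $\kappa$, (4) gives
$$\bigl|x_{t+1}-(4[\sigma_t]-\kappa)\bigr|\le4\cdot5^t\eta+\eta\le5^{t+1}\eta<\tfrac12 .$$
As $0\le x_{t+1}<3/2$, it follows that $-1/2<4[\sigma_t]-\kappa<2$.

If $\sigma_t$ were empty, or had top symbol $1$ with $\kappa=3$, this number would be at most $-1$. If $\sigma_t$ had top symbol $3$ with $\kappa=1$, it would be at least $2$. So the pop is legal, and $4[\sigma_t]-\kappa=[\sigma_{t+1}]$. This completes the induction.

The second stack is treated in the same way. Thus $I_0,\dots,I_{T-1}$ is an accepting run. ∎

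**Corollary 9.** Over the Łukasiewicz t-norm, it is NEXPTIME-complete to decide whether a formula takes the value $1$ at some world of some model. This holds for crisp and for valued models. Hardness also holds over witnessed models and over finite models.

*Proof.* Membership follows from Theorem A(1) with conclusion $\bot$.

For hardness use $\Theta\wedge(u\leftrightarrow\neg (u^{N+1}))$. The second conjunct has value $1$ exactly when $u$ has value $1-1/(N+2)$. This is the value of $u$ in Proposition 7, so an accepting run gives a finite crisp model of the formula.

Conversely, suppose the formula has value $1$ at some world. Then $u_0^N>u_0^{N+1}$ and $|\Theta|=0$. The proof of Proposition 8 uses nothing else in this case. ∎

Valued modal Łukasiewicz logic is Łukasiewicz fuzzy $\mathcal{ALC}$ with one role and no TBox. So the NEXPTIME bound of [11] is optimal.

## 6. Proof of Theorem C

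The idea is that unattained infima and suprema can detect whether two components are adjacent.

Let $f:\mathbb N\to\mathbb N_{>0}$ be computable with undecidable range. Consider the infinite word
$$\Pi\,\text{Ł}^{f(0)}\,\Pi\,\text{Ł}^{f(1)}\,\Pi\cdots .$$
Let $*$ have components $(1-2^{-j},1-2^{-j-1})$ for $j\ge0$. On them place affine copies of the Łukasiewicz or product t-norm, following this word. The resulting t-norm is computable. The word $\Pi\,\text{Ł}^k\,\Pi$ is a factor of the infinite word exactly when $k$ is in the range of $f$.

It therefore suffices to construct, from a finite word $w_1\cdots w_n$, an instance that has a crisp countermodel exactly when this word is a factor.

Take variables $p_i,z_i$. Let $q_i$ be $z_i$ if $w_i=\text{Ł}$, and $z_i\to z_i^2$ if $w_i=\Pi$. The premises are, for each $i$:

1. $p_i\to\Box p_i$, $\ \Diamond p_i\to p_i$ and $p_i\to\Diamond q_i$;
2. $\Box\bigl(((p_i\to q_i)\to q_i)\leftrightarrow((q_i\to p_i)\to p_i)\bigr)$;
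3. $\Box q_i\to(\Box q_i)^2$ and $\Diamond q_i\to(\Diamond q_i)^2$;
4. $\Diamond q_i\leftrightarrow\Box q_{i+1}$, if $i<n$;
5. $p_i^2\to p_i^4$, if $w_i=\text{Ł}$.

The conclusion is $\bigvee_i\bigl((p_i\to p_i^2)\vee\Diamond q_i\bigr)$.

Suppose there is a countermodel, and identify formulas with their values at its distinguished world. Since the conclusion fails, $p_i$ lies in a component $(a_i,b_i)$, and $q_i<1$ at every successor. By premise 1, successors exist and $p_i$ has the same value at all of them.

At a successor with $q_i<a_i$, the two sides of the equivalence in premise 2 would be $1$ and $p_i$. At a successor with $b_i\le q_i<1$, they would be $q_i$ and $1$. So $q_i\in[a_i,b_i)$ at every successor.

By premise 3, $\Box q_i$ and $\Diamond q_i$ are idempotent. Since $\Diamond q_i\ge p_i$, we get $\Box q_i=a_i$ and $\Diamond q_i=b_i$. Premise 4 now gives $b_i=a_{i+1}$.

If $w_i=\text{Ł}$, premise 5 excludes type Π. If $w_i=\Pi$, then $q_i$ is never low by Lemma 1, so $\Box q_i=a_i$ excludes type Ł. Thus the word is a factor.

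Conversely, let adjacent components $(a_i,b_i)$ spell the word. Take a root with countably many successors. Give $p_i$ everywhere the value with coordinate $-1/2$ in the $i$th component. Let the values of $z_i$ at the successors range over a dense subset of that component.

Then $q_i=z_i$ at the successors, and both sides of the equivalence in premise 2 equal $\max(p_i,q_i)$. At the root, $\Box q_i=a_i$ and $\Diamond q_i=b_i<1$. All premises have value $1$, and the conclusion does not. ∎

## 7. Proof of Theorem D

### 7.1 The three basic t-norms

We use the standard descriptions of the nontrivial chains in these varieties [8, Chapters 3 and 4].

* Gödel chains are bounded linear orders.
* MV-chains are intervals $[0,u]$ in linearly ordered abelian groups.
* Product chains are negative cones of linearly ordered abelian groups, with a bottom element added.

The theory of dense linear orders with two distinct endpoints is complete. So is the theory of nontrivial divisible ordered abelian groups, also with a named positive element.

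*Claim.* Each of these chains embeds, preserving all existing infima and suprema, into a chain elementarily equivalent to the corresponding standard algebra.

For a Gödel chain, insert a copy of $\mathbb Q$ between each pair of adjacent elements. The two-element product chain embeds directly into $[0,1]$.

In the remaining cases, replace the group $G$ by its divisible hull. Suppose an unattained infimum or supremum is an element of $G$. Then it is approached to within every positive element of $G$, so $G$ has no least positive element. Hence for each $g>0$ in $G$ there is $h>0$ in $G$ with $2h\le g$. The positive elements of $G$ are therefore coinitial among those of the hull, and the extremum is preserved.

An unattained infimum equal to the added bottom element comes from a set that is unbounded below in $G$. That set stays unbounded below in the hull. This proves the claim.

A safe countermodel over a chain thus gives one over a chain $B$ elementarily equivalent to $[0,1]_*$. By induction on $k$, every vector realized in this model satisfies $\theta_k$ in $B$. This uses only the definitions of infimum and supremum. So the sentence (1) holds in $B$, and hence in $[0,1]_*$. By Section 3, there is a standard countermodel. The converse is trivial.

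### 7.2 All other t-norms

In each case we give a formula that is valid in all valued standard models but fails in a crisp model over a complete chain $B$.

Every finite subset of $B$ will embed into $[0,1]_*$, preserving the operations whose results stay in that subset. Consequently $B$ satisfies all equations of $[0,1]_*$ and belongs to its variety. Write $\sigma$ for the formula $p\to p^2$.

**Case 1: the only component is $(a,1)$, with $a>0$.** By Lemma 1, $\sigma\ge a$ everywhere, so $\Box\sigma\ge a$. Hence $\neg\neg\Box\sigma$ is valid.

Let $B=\{1>d>d^2>\dots>0\}$ be the subalgebra of the standard product algebra generated by some $d\in(0,1)$. Its finite subsets embed by fixing $0,1$ and sending $d^k$ to $\tau^{-1}(-k\varepsilon)$ for small $\varepsilon$. Take a root whose $k$th successor gives $p$ the value $d^k$. At the root $\Box\sigma=0$, so the formula fails.

**Case 2: some component $(a,b)$ has $b<1$.** The construction is in the spirit of F. Bou's counterexample to the distribution of $\&$ over $\forall$ in BL-chains.

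If there are at least two components, choose $(a,b)$ below another one and let $\psi=\sigma$. If there is only one, let $\psi=q\vee\sigma$. In both cases Lemma 1 shows that $\psi$ never takes a low value.

If $t$ is not low, then for every $r$,
$$r\to t^2\ \le\ (r\to t)^2 .$$
For $r\le t$ the right side is $1$. If $r>t$ and both lie in the closure of one component, the inequality reads $2\tau t-\tau r\le2\tau t-2\tau r$, which holds because $\tau r\le0$. Otherwise both sides equal $t^2$.

Taking infima and using continuity of $*$, we see that
$$\Box(\psi^2)\to(\Box\psi)^2\tag{6}$$
is valid in all valued standard models.

Let $c\in(a,b)$ have coordinate $-1/2$. The set $\{0,1,c,c^2,\dots\}$ is a subalgebra. Form $B$ by inserting elements $d_1>d_2>\cdots$ between $c$ and $1$, with $d_i*t=t$ and $d_i\to t=t$ for $t\le c$.

* If there is a component above $(a,b)$, put $d_i*d_j=d_{i+j}$, and $d_i\to d_j=d_{j-i}$ for $i<j$. Finite subsets embed by giving $d_i$ the coordinate $-i\varepsilon$ in that component.
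* Otherwise, give the $d_i$ the Gödel operations. Finite subsets embed by sending the $d_i$ to idempotents in $(b,1)$.

The chain $B$ is complete, since it has a least element and every nonempty subset has a maximum. In it, $\inf_i d_i=c$.

Take a root whose $k$th successor gives $\psi$ the value $d_k$. For this, put $p=d_k$ in the first subcase, and $p=c$, $q=d_k$ in the second. At the root, $\Box(\psi^2)=\Box\psi=c>c^2$. So (6) fails.

A continuous t-norm outside Cases 1 and 2 has either no component or the single component $(0,1)$. It is then isomorphic to one of the three basic t-norms. ∎

**Remark.** The restriction to chains is necessary, and "all product algebras" in [17] should be read in this way. The formula $\Box(p\vee q)\to(\Box p\vee\Diamond q)$ holds in all safe crisp models over chains. It fails over the complete product algebra $\{\bot\}\cup(\mathbb Z_{\le0})^2$. Give the $k$th successor of a root the values $p=(-k,0)$ and $q=(0,-1)$. Then $\Box(p\vee q)$ is the top element, while $\Box p=\bot$ and $\Diamond q=(0,-1)$.

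## References

1. X. Caicedo, G. Metcalfe, R. Rodríguez, J. Rogger, Decidability of order-based modal logics, *J. Comput. System Sci.* 88 (2017).
2. M. Cerami, F. Esteva, On decidability of concept satisfiability in Description Logic with product semantics, *Fuzzy Sets and Systems* 445 (2022), 1–21.
3. M. Cerami, F. Esteva, F. Bou, Decidability of a description logic over infinite-valued product logic, *KR 2010*.
4. D. Diaconescu, G. Metcalfe, L. Schnüriger, A real-valued modal logic, *Log. Methods Comput. Sci.* 14 (2018); arXiv:1706.02854.
5. J. Ferrante, C. Rackoff, A decision procedure for the first order theory of real addition with order, *SIAM J. Comput.* 4 (1975).
6. M. Fischer, M. Rabin, Super-exponential complexity of Presburger arithmetic, *SIAM–AMS Proc.* 7 (1974).
7. S. Gebhart, L. Schröder, P. Wild, Non-expansive fuzzy modal logic has uniform interpolation, arXiv:2610.32335.
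8. P. Hájek, *Metamathematics of Fuzzy Logic*, Kluwer, 1998.
9. P. Hájek, Making fuzzy description logic more general, *Fuzzy Sets and Systems* 154 (2005).
10. D. Kozhemiachenko, I. Sedlár, Complexity of Łukasiewicz modal probabilistic logics, arXiv:2511.22389; see also arXiv:2604.22459.
11. A. Kułacka, D. Pattinson, L. Schröder, Syntactic labelled tableaux for Łukasiewicz fuzzy ALC, *IJCAI 2013*.
12. H. Läuchli, J. Leonard, On the elementary theory of linear order, *Fund. Math.* 59 (1966).
13. P. Mostert, A. Shields, On the structure of semigroups on a compact manifold with boundary, *Ann. of Math.* 65 (1957).
14. W. Savitch, Relationships between nondeterministic and deterministic tape complexities, *J. Comput. System Sci.* 4 (1970).
15. H. Siegelmann, E. Sontag, On the computational power of neural nets, *J. Comput. System Sci.* 50 (1995).
16. A. Tarski, *A Decision Method for Elementary Algebra and Geometry*, University of California Press, 1951.
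17. A. Vidal, On the local modal product logic: standard completeness and decidability, arXiv:2306.13903.
18. A. Vidal, Undecidability and non-axiomatizability of modal many-valued logics, *J. Symbolic Logic* 87 (2022).
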